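# The area law for one-dimensional free fermions without localization, and its sharp arithmetic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastur and Shamis derived the area law for several non-random ergodic Schrödinger operators from strong localization estimates. In dimension one we replace localization by growth of transfer matrices at the Fermi energy alone. For subshifts of finite type we obtain the area law for every Hölder potential, at every energy with positive Lyapunov exponent. We obtain the same conclusion for analytic and monotone quasiperiodic potentials, including cases with purely singular continuous spectrum. For the almost Mathieu and Maryland models we find the exact arithmetic threshold at which the area law fails. It is doubly exponential.

## 1. Introduction

Let $(\Omega,\mathbb P,T)$ be an invertible ergodic system, and let $v:\Omega\to\mathbb R$ satisfy $\mathbb E\log(1+|v|)<\infty$. On $\ell^2(\mathbb Z)$ consider
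$$(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad V(n)=v(T^n\omega).$$
Let $\Sigma$ be the almost sure spectrum. Fix a Fermi energy $E$ and put $P=1_{(-\infty,E]}(H)$. The entanglement entropy of $[1,L]$ is
$$S_L=\operatorname{Tr}h(\chi_{[1,L]}P\chi_{[1,L]}),\qquad h(x)=-x\log x-(1-x)\log(1-x).$$
The *area law holds at $E$* if $\mathbb ES_L$ has a finite limit as $L\to\infty$. In all our results this limit is positive when $\inf\Sigma<E<\sup\Sigma$.

The transfer matrices and the Lyapunov exponent are
$$A_n=\prod_{j=n}^{1}\begin{pmatrix}E-V(j)&-1\\1&0\end{pmatrix},\qquad \gamma=\gamma(E)=\lim_{n\to\infty}\tfrac1n\mathbb E\log\|A_n\|.$$
For irrational $\alpha$ with continued fraction convergents $p_k/q_k$, put
$$\beta(\alpha)=\limsup_k\frac{\log q_{k+1}}{q_k},\qquad \beta_2(\alpha)=\limsup_k\frac{\log\log q_{k+1}}{q_k}.$$
Note that $\beta(\alpha)<\infty$ implies $\beta_2(\alpha)=0$.

### Previous results

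Elgart, Pastur and Shcherbina [EPS] showed that exponential decay of $\mathbb E|P(m,n)|$ implies the area law. Pastur and Shamis [PS1] verified this decay for several non-random potentials. In dimension one, their Theorems 4 and 2 give the area law in the following cases.

- Subshifts of finite type with bounded distortion and a fixed point. Here $v$ is non-constant and either locally constant or Hölder and globally bunched (a smallness condition), and $E$ is near the bottom of the spectrum. The proof uses the uniform large deviation estimates of [ADZ2] for these two classes.
- The supercritical almost Mathieu operator, with $\beta(\alpha)$ sufficiently small.
- The Maryland model, at energies in the pure point region $\gamma(E)>\beta(\alpha)$.
- Lipschitz monotone potentials at large coupling, with Diophantine $\alpha$.

Their survey [PS2] of November 2026 notes that the known proofs rely on quantitative localization. It leaves open whether substantially weaker spectral assumptions suffice. In the other direction, Müller, Pastur and Schulte [MPS] showed that $\mathbb ES_L\to\infty$ at the critical energies of the weakly disordered random dimer model, where $\gamma=0$.

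### New results

**Theorem 1 (hyperbolic dynamics).** *Let $T$ be the shift on a subshift $\Omega$ over a finite alphabet. Let $\mathbb P$ be an ergodic measure such that, for some $\kappa$,*
$$\mathbb P(U\cap W)\le\kappa\,\mathbb P(U)\,\mathbb P(W)\tag{1.1}$$
*for all cylinders $U,W$ based on disjoint intervals. Let $v$ be any Hölder continuous function. Then the area law holds at every $E$ with $\gamma(E)>0$.*

Condition (1.1) is the upper half of the bounded distortion property. Suppose, as in [PS1], that $\Omega$ is of finite type with a fixed point, $\mathbb P$ has full support and bounded distortion, and $v$ is non-constant. By [ADZ1, Theorems 1.1–1.3], the set $\{\gamma=0\}$ is discrete. It is finite for locally constant or globally bunched $v$, and empty for a residual set of Hölder functions.

Thus the area law holds **outside a discrete set of energies for every non-constant Hölder potential**, and at every energy for a generic one. This includes the doubling map and the cat map at all couplings. The hypothesis $\gamma(E)>0$ in Theorem 1 cannot be dropped, because the dimer model, made stationary by a random shift, satisfies (1.1).

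**Theorem 2 (arbitrary ergodic potentials).**

*(a) If $\gamma(E)>0$, there is an almost surely finite random variable $S_*$ such that $S_L-S_*-S_*\circ T^L\to0$ in probability. In particular, the family $(S_L)$ is tight.*

*(b) If $v$ is bounded and $\sum_n n^{-1/2}\,\mathbb P(\|A_n\|<e^{cn})<\infty$ for some $c>0$, then the area law holds at $E$.*

Now let $T\theta=\theta+\alpha$ on $\mathbb T=\mathbb R/\mathbb Z$. Call $v$ *monotone* if, for some $a_*>0$, we have $v(y)-v(x)\ge a_*(y-x)$ whenever $0<x<y<1$. Such a $v$ may be unbounded.

**Theorem 3 (quasiperiodic potentials).** *Let $v$ be real-analytic or monotone, and let $\beta_2(\alpha)=0$. Then the area law holds at every $E$ with $\gamma(E)>0$.*

**Theorem 4 (sharp thresholds).**

*(a) Almost Mathieu operator. Let $v(\theta)=2\lambda\cos2\pi\theta$ with $\lambda>1$.*

- *If $\beta_2(\alpha)<\frac12\log\lambda$, the area law holds at every $E$.*
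- *If $\beta_2(\alpha)>\frac12\log\lambda$, then $\mathbb ES_L\to\infty$ for all $E$ in a dense $G_\delta$ subset of $\Sigma$.*

*(b) Maryland model. Let $v(\theta)=g\tan\pi(\theta-\frac12)$ with $g>0$. Write $E+ig=2\cosh(\gamma+i\varphi)$ with $\gamma>0$ and $0<\varphi<\pi$. Then $\gamma$ is the Lyapunov exponent [PF, §18]. Put*
$$\beta_2(\alpha,E)=\limsup_k\frac{\log\big(|\sin q_k\varphi|\,\log q_{k+1}\big)}{q_k}.$$

- *If $\beta_2(\alpha,E)<\gamma(E)$, the area law holds at $E$.*
- *If $\beta_2(\alpha,E)>\gamma(E)$, then $\mathbb ES_L\to\infty$.*

Always $\beta_2(\alpha,E)\le\beta_2(\alpha)$, with equality for almost every $E$ by Borel–Cantelli.

If $q_{k+1}\asymp e^{q_k^2}$, the operator in (a) has purely singular continuous spectrum [AS], yet it obeys the area law at every energy. This answers the question of [PS2]. Theorem 4 also shows that Theorem 2(a) cannot be upgraded to a bound in expectation. Our method is one-dimensional, and we do not improve the results of [PS1] in higher dimensions.

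**Method.** We write $P$ as a resolvent integral along a vertical line, as in [AG], and split the integral into scales. At each scale, one large transfer matrix confines the resolvent to a box, an idea used for quantum dynamics in [DT]. We do not eliminate resonances inside the box. Instead we count them, using the Thouless formula.

**Notation.** $H_J$ is the restriction of $H$ to an interval $J$, and $D_J=\det(H_J-E)$. The number of eigenvalues of $H_J$ in $[E-\delta,E+\delta]$ is $\nu_J(\delta)$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\mathbb E[X;B]=\mathbb E(X1_B)$. Constants $C,c>0$ may depend on the model and on $E$, but not on the scales.

## 2. Reduction to a single cut

Put $K=\chi_{\le0}P\chi_{>0}$.

**Lemma 2.1.**

*(a) If $\|K\|_1<\infty$ almost surely, the conclusion of Theorem 2(a) holds.*

*(b) If $\mathbb E\|K\|_1<\infty$, the area law holds. The limit is positive if $\inf\Sigma<E<\sup\Sigma$.*

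*(c) If $\mathbb E\|K\|_2^2=\infty$, then $\mathbb ES_L\to\infty$.*

*Proof.* Define $\tilde h$ on $[0,\frac12]$ by $\tilde h(\sqrt{x(1-x)})=h(x)$, and extend it by a constant. It is Lipschitz, because its derivative $2\sqrt{x(1-x)}\,(1-2x)^{-1}\log\frac{1-x}{x}$ is bounded. Put $\Psi(Z)=\frac12\operatorname{Tr}\tilde h(|Z|)$. Mirsky's inequality for singular values gives $|\Psi(Z)-\Psi(Z')|\le C\|Z-Z'\|_1$.

Let $Z_y=[P,\chi_{>y}]$, so that $Z_0=K-K^*$. The nonzero singular values of $Z_0-Z_L=[P,\chi_{[1,L]}]$ are the numbers $\sqrt{x(1-x)}$, each taken twice, where $x\in(0,1)$ runs over the eigenvalues of $\chi_{[1,L]}P\chi_{[1,L]}$. Hence $S_L=\Psi(Z_0-Z_L)$.

Put $S_*=\Psi(Z_0)$. Let $e_m$ be the trace norm distance from $Z_0$ to its compression to $[-m,m]$. For $L>2m$, the corresponding compressions of $Z_0$ and $Z_L$ act on orthogonal subspaces. Since $\Psi$ is additive on direct sums,
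$$|S_L-S_*-S_*\circ T^L|\le C(e_m+e_m\circ T^L).$$
If $K$ is trace class, then $e_m\to0$ and $e_m\le4\|K\|_1$. This proves (a). In case (b), dominated convergence gives $\mathbb ES_L\to2\mathbb ES_*<\infty$.

If $\mathbb ES_*=0$, then almost surely all $Z_y$ vanish, so $P$ is diagonal. A diagonal projection commuting with $H$ is $0$ or $1$. This is impossible when $\inf\Sigma<E<\sup\Sigma$.

For (c), the inequality $h(x)\ge x(1-x)$ gives $S_L\ge\|K\chi_{[1,L]}\|_2^2$, and the right side increases to $\|K\|_2^2$. ∎

## 3. Energy scales and barriers

Let $N$ be the density of states measure, so $\int f\,dN=\mathbb Ef(H)(0,0)$. Let $\mathcal T=\{1,2,4,8,\dots\}$. The Thouless formula [CS, PF] states that $\int\log|x-E|\,dN(x)=\gamma(E)\ge0$. It implies $\int\log_+|x-E|^{-1}dN(x)<\infty$. Therefore
$$\sum_{t\in\mathcal T}t\,w_t<\infty,\qquad\text{where } w_t=e^{-t/2}+N\big([E-e^{-t/2},E+e^{-t/2}]\big).\tag{3.1}$$
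In particular, $E$ is almost surely not an eigenvalue.

For $z=E\pm i\eta$ write $G=(H-z)^{-1}$ and $G_J=(H_J-z)^{-1}$. The resolvent identity gives $G(x,y)=-G_{\le0}(x,0)G(1,y)$ for $x\le0<y$. So this block has rank one, and
$$\|\chi_{\le0}G\chi_{>0}\|_1\le\min(\eta^{-1},\eta^{-2}).\tag{3.2}$$
Define
$$F_t(x)=\int_{e^{-2t}}^{e^{-t}}\operatorname{Re}\frac1{x-E-i\eta}\,d\eta,\qquad K_t=\chi_{\le0}F_t(H)\chi_{>0}.$$
The same integral over $(0,\infty)$ equals $\frac\pi2\operatorname{sgn}(x-E)$, and its partial integrals are bounded by $\pi/2$. By strong convergence and (3.2), almost surely
$$\pi\|K\|_1\le e+\sum_{t\in\mathcal T}\|K_t\|_1.\tag{3.3}$$

Call a finite interval $J$ a *$t$-barrier* if $|D_J|\ge e^{3t}$. Let $R_t$ be the least $n$ such that both $[1-n,0]$ and $[1,n]$ contain a $t$-barrier, with $R_t=\infty$ if there is none.

Up to sign, the entries of $A_n$ are $D_{[1,n]}$, $D_{[2,n]}$, $D_{[1,n-1]}$ and $D_{[2,n-1]}$. So an interval whose transfer matrix has norm at least $2e^{3t}$ contains a $t$-barrier. By stationarity,
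$$\mathbb P(R_t>n)\le2\,\mathbb P([1,n]\text{ contains no $t$-barrier})\le2\,\mathbb P(\|A_n\|<2e^{3t}).\tag{3.4}$$

**Lemma 3.1.** *Let $t\in\mathcal T$ and $n\ge1$.*

*(a) $\|K_t\|_1\le t$.*

*(b) $\mathbb E[\|K_t\|_1;R_t\le n]\le Cn\,w_t$.*

*(c) If $R_t\le n$, then $\|K_t\|_1\le C\big(1+ne^{-t/2}+\nu_{[1-n,n]}(e^{-t/4})\big)$.*

*(d) If $v$ is bounded, then $\|K_t\|_1\le C(1+R_t/t)$.*

*Proof.* Integrating (3.2) gives (a).

Let $J=[a,b]$ be a $t$-barrier. For $x<a$ and $y>b$, two applications of the resolvent identity give
$$G(x,y)=G_{\le b}(x,a-1)\,G_J(a,b)\,G(b+1,y).$$
Since $H_J$ has real eigenvalues, $|G_J(a,b)|=|\det(H_J-z)|^{-1}\le|D_J|^{-1}$. Hence $\|\chi_{<a}G\chi_{>b}\|_1\le\eta^{-2}e^{-3t}$. Integrating in $\eta$ gives $\|\chi_{<a}F_t(H)\chi_{>b}\|_1\le e^{-t}$.

Suppose $R_t\le n$ and put $\Lambda=[1-n,n]$. Using one barrier on each side of the cut, we get
$$\|K_t\|_1\le2e^{-t}+\|\chi_\Lambda F_t(H)\chi_\Lambda\|_1\le2e^{-t}+\operatorname{Tr}\chi_\Lambda|F_t|(H).\tag{3.5}$$
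The last trace has expectation $2n\int|F_t|\,dN$, and $|F_t(x)|\le\min(\pi/2,\,e^{-t}/|x-E|)$. This proves (b).

For (c), put $\epsilon=e^{-t/2}$ and
$$\rho(x)=\frac{\epsilon^2}{(x-E)^2+\epsilon^2}=\epsilon\operatorname{Im}\frac1{x-E-i\epsilon}.$$
Then $|F_t|\le\epsilon+\pi\rho$. Decoupling $\Lambda$ from its complement changes the resolvent at $E+i\epsilon$ by an operator of rank at most $4$ and norm at most $2/\epsilon$. Therefore
$$\operatorname{Tr}\chi_\Lambda\rho(H)\le8+\operatorname{Tr}\rho(H_\Lambda)\le8+\nu_\Lambda(e^{-t/4})+2ne^{-t/2}.$$
Together with (3.5), this proves (c).

For (d), the transfer matrix across $\Lambda$ has norm at least $1$. So $|D_J|\ge\frac12$ for some $J\subset\Lambda$ omitting at most two sites. On the other hand, $|D_J|\le C^n\exp(-\frac t4\nu_J(e^{-t/4}))$. Interlacing gives $\nu_\Lambda(e^{-t/4})\le2+Cn/t$. Now apply (c) with $n=R_t$. ∎

Combining (3.1), (3.3), Lemma 3.1(b) and Lemma 2.1(b) gives our criterion.

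**Proposition 3.2.** *The area law holds at $E$ if, for some $M\in\mathbb N$,*
$$\sum_{t\in\mathcal T}\mathbb E\big[\|K_t\|_1;R_t>Mt\big]<\infty.$$

**Proof of Theorem 2.** (a) Fix an integer $M>3/\gamma$. Kingman's theorem, applied in both directions, shows that almost surely $R_t\le Mt$ for all large $t$. By (3.1) and Lemma 3.1(b), $\sum_t\|K_t\|_11_{\{R_t\le Mt\}}$ is almost surely finite. The finitely many remaining terms of (3.3) are finite by Lemma 3.1(a). So Lemma 2.1(a) applies.

(b) Choose $m\in\mathbb N$ such that $e^{cn}\ge2e^{3t}$ whenever $n\ge mt$ and $t\ge1$. Put $M=2m$. If $R_t>Mt$, Lemma 3.1(a) and (d) give
$$\|K_t\|_1\le\frac Ct\min(R_t,t^2)\le\frac{2C}t\sum_{mt\le n<Mt^2}1_{\{R_t>n\}}.$$
Take expectations, use (3.4), and sum over $t$. The sum of $1/t$ over $t\in\mathcal T$ with $Mt^2>n$ is $O(n^{-1/2})$. So Proposition 3.2 applies. ∎

## 4. Proof of Theorem 1

Let $X_n=\frac1n\log\|A_n\|\ge0$ and $\gamma_n=\mathbb EX_n$. We first prove the weak deviation bound
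$$\sum_{n\in\mathcal T}\pi_n<\infty,\qquad\text{where }\pi_n=\mathbb P(X_n<\gamma/3).\tag{4.1}$$

If $\omega$ and $\omega'$ agree on $[-\ell n,\ell n]$, Hölder continuity and telescoping give $\|A_n(\omega)-A_n(\omega')\|\le C^ne^{-c(\ell-1)n}$. Fix a large integer $\ell$. Then there is a function $\tilde X_n$ of the coordinates in $[-\ell n,\ell n]$ with $|X_n-\tilde X_n|\le e^{-n}$.

The functions $\tilde X_n\circ T^{in}$ and $\tilde X_n\circ T^{jn}$ depend on disjoint intervals when $|i-j|>2\ell$. By (1.1) and induction, nonnegative functions $f_1,\dots,f_s$ of disjoint intervals satisfy
$$\mathbb E(f_1\cdots f_s)\le\kappa^{s-1}\,\mathbb Ef_1\cdots\mathbb Ef_s.\tag{4.2}$$

Fix $r\in\mathcal T$ with $r>3(4\ell+1)$, and put
$$X^{(i)}=X_n\circ T^{in},\qquad Y=\frac1r\sum_{i=0}^{r-1}X^{(i)},\qquad \phi(x)=(\gamma/2-x)_+,\qquad u_n=\mathbb E\phi(X_n).$$
Submultiplicativity gives $X_{rn}\le Y$. Since $\phi$ is $1$-Lipschitz,
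$$u_{rn}\le\mathbb E\phi(Y)+\gamma_n-\gamma_{rn}.$$

If $\phi(Y)>0$, more than $r/3$ indices $j$ satisfy $X^{(j)}<3\gamma/4$. So for each $i$ there is such a $j$ with $|i-j|>2\ell$. By convexity of $\phi$,
$$\phi(Y)\le\frac1r\sum_{|i-j|>2\ell}\phi(X^{(i)})\,1_{\{X^{(j)}<3\gamma/4\}}.$$
Passing to $\tilde X_n$ and using (4.2), we obtain
$$\mathbb E\phi(Y)\le r\kappa\,(u_n+2e^{-n})\,\mathbb P\big(X_n<3\gamma/4+2e^{-n}\big).$$
The last probability tends to zero by Kingman's theorem. Hence, for large $n$,
$$u_{rn}\le\tfrac12u_n+e^{-n}+\gamma_n-\gamma_{rn}.$$
Sum this over $n\in\mathcal T$ in a finite range. The differences $\gamma_n-\gamma_{rn}$ telescope, and the terms $\frac12u_n$ can be absorbed on the left. Thus $\sum_{n\in\mathcal T}u_n<\infty$. Since $\pi_n\le6u_n/\gamma$, this proves (4.1).

Choose $m\in\mathcal T$ with $e^{\gamma mt/4}\ge2e^{3t}$ for all $t\ge1$. Put $n=mt$ and $M=(2\ell+1)m$. If $[1,sMt]$ contains no $t$-barrier, then $X^{((2\ell+1)j)}<\gamma/4$ for all $0\le j<s$. For large $t$, passing to $\tilde X_n$ and using (4.2) gives
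$$\mathbb P(R_t>sMt)\le2(\kappa\pi_{mt})^s,\qquad s=1,2,\dots$$
By Lemma 3.1(d), for large $t$,
$$\mathbb E[\|K_t\|_1;R_t>Mt]\le C\sum_{s\ge1}(s+1)(\kappa\pi_{mt})^s\le C\pi_{mt}.$$
This is summable by (4.1), and Proposition 3.2 proves Theorem 1. ∎

## 5. Quasiperiodic potentials

In this section $v$ is analytic or monotone, and $\gamma>0$. For large $k$ write
$$q=q_k,\qquad q'=q_{k+1},\qquad \hbar=q\alpha-p_k,\qquad \theta_j=\theta+j\hbar.$$
Then $1/(2q')<|\hbar|<1/q'$. Any $q$ consecutive points of an orbit are $1/(2q)$-separated and leave no gap longer than $2/q$.

### 5.1. Barriers are likely

**Lemma 5.1.** *There are $\sigma,C_1>0$ such that, for all large $k$,*
$$\mathbb P(R_t>n)\le Ce^{-\sigma q_k}\qquad\text{whenever } n\ge C_1\max(q_k,t).$$
*If $v$ is monotone, then also $w_t\le Ce^{-t/2}$.*

*Proof.* For analytic $v$, [BJ, Lemma 4] states that
$$\mathbb P\big(\big|\log\|A_n\|-\mathbb E\log\|A_n\|\big|>\epsilon n\big)<e^{-c\epsilon q}\qquad\text{for }0<\epsilon<1,\ n>C\epsilon^{-2}q.$$
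Take $\epsilon=\frac12\min(\gamma,1)$, and use $\mathbb E\log\|A_n\|\ge n\gamma$ and (3.4).

For monotone $v$ we adapt the eigenvalue counting of [JK]. Ignore the countably many phases whose orbit hits $0$. Let $n_J(x,\theta)$ count the eigenvalues of $H_J$ that are at most $x$. Increasing $\theta$ by $s\in[0,1)$ raises the potential by at least $a_*s$, except at sites whose phase crosses $0$. By min–max,
$$n_J(x+a_*s,\theta+s)\le n_J(x,\theta)+\#\{j\in J:\theta+j\alpha\in[-s,0)\bmod1\}.\tag{5.1}$$
Averaging over $\theta$ shows that the mean eigenvalue density of $H_J$ is at most $|J|/a_*$. So $N$ has density at most $1/a_*$, which gives the bound on $w_t$.

If $|J|\le q$ and $0\le s\le2/q$, then (5.1) gives $n_J(x,\theta+s)\le n_J(x,\theta)+5$. Cutting a bond changes a count by at most one. So, if $\hbar>0$ and $0\le j<q$,
$$n_{[1,q]}(x,\theta+j\alpha)\le n_{[j+1,q]}(x,\theta)+n_{[1,j]}(x,\theta+\hbar)+1\le n_{[1,q]}(x,\theta)+7.$$
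If $\hbar<0$, the mirror argument gives the same bound at $\theta-j\alpha$. In either case every phase is obtained from one of these $q$ points by adding some $s\in[0,2/q]$. Hence $n_{[1,q]}(x,\cdot)$ has oscillation at most $12$.

Cutting $[1,rq]$ into $r$ blocks now gives $n_{[1,rq]}(x,\theta)=r\,\mathbb En_{[1,q]}(x,\cdot)+O(r)$. Comparing with the limit $r\to\infty$, we get
$$\big|m^{-1}n_{[1,m]}(x,\theta)-N((-\infty,x])\big|\le C/q\qquad\text{whenever } q\mid m.\tag{5.2}$$

Let $\epsilon=e^{-\sigma q}$, and let $\psi$ be $\log|x-E|$ truncated above and below at $\pm\sigma q$. Its total variation is $4\sigma q$, and $\int\psi\,dN\to\gamma$ as $q\to\infty$. For small $\sigma$, (5.2) gives $m^{-1}\operatorname{Tr}\psi(H_{[1,m]})\ge3\gamma/4$. Hence
$$m^{-1}\log|D_{[1,m]}|\ge\tfrac34\gamma-m^{-1}\operatorname{Tr}\log_+\big(\epsilon\,|H_{[1,m]}-E|^{-1}\big).$$
The subtracted term has mean at most $2\epsilon/a_*$. By Markov's inequality, $|D_{[1,m]}|\ge e^{\gamma m/2}$ outside a set of measure $C\epsilon$. Take $m=q\lfloor n/q\rfloor$ and use the first inequality of (3.4). ∎

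### 5.2. Counting resonances

**Lemma 5.2.** *Let $2\le n\le\Xi-1$, $a_0,\dots,a_n\in[\Xi^{-1},\Xi]$ and $b_1,\dots,b_n\in[-\Xi,\Xi]$. Put $s_j^\pm=a_{j-1}+a_j\pm b_j$. Assume that:*

- *the sequences $a$, $s^+$ and $s^-$ are monotone;*
- *each of $s^+$ and $s^-$ is either everywhere $\le\Xi^{-3}$ or everywhere $>\Xi^{-3}$.*

*Let $\mathcal S_m$ be the Jacobi matrix with diagonal $b_1,\dots,b_m$ and off-diagonal $\pm a_1,\dots,\pm a_{m-1}$. Then $\|\mathcal S_m^{-1}\|\le\Xi^{C_*}$ for some $m\in\{n-1,n\}$, where $C_*$ is an absolute constant.*

*Proof.* The off-diagonal signs can be changed by a diagonal unitary, so take them negative. With $u_0=u_{n+1}=0$,
$$\langle u,\mathcal S_nu\rangle=\sum_{j=0}^na_j(u_{j+1}-u_j)^2-\sum_{j=1}^ns_j^-u_j^2.$$
The first sum is at least $4\Xi^{-1}(n+1)^{-2}\|u\|^2$. So $s^-\le\Xi^{-3}$ implies $\mathcal S_n\ge3\Xi^{-3}$. If $s^+\le\Xi^{-3}$, apply the same argument to $-\mathcal S_n$.

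Now suppose $s^\pm>\Xi^{-3}$. We use a Turán-type energy. Let $u_0,\dots,u_{n+1}$ be a nonzero real solution of $a_ju_{j+1}+a_{j-1}u_{j-1}=b_ju_j$. Put
$$x_j=a_j(u_{j+1}-u_j),\qquad y_j=a_j(u_{j+1}+u_j),$$
$$Q_j=s_j^+x_j^2+s_j^-y_j^2,\qquad Q_j'=s_j^+x_{j-1}^2+s_j^-y_{j-1}^2.$$
The equation gives $x_j-x_{j-1}=-s_j^-u_j$ and $y_j+y_{j-1}=s_j^+u_j$. Hence
$$Q_j-Q_j'=2s_j^+s_j^-(a_j-a_{j-1})u_j^2.$$
Since $y_j-x_j=2a_ju_j$ and $y_{j-1}+x_{j-1}=2a_{j-1}u_j$, Cauchy–Schwarz gives
$$Q_j\ge\frac{2s_j^+s_j^-a_j^2u_j^2}{a_j+a_{j-1}},\qquad Q'_j\ge\frac{2s_j^+s_j^-a_{j-1}^2u_j^2}{a_j+a_{j-1}}.$$
Therefore $|\log(Q_j/Q_j')|\le2|\log(a_j/a_{j-1})|$. From the definitions, $|\log(Q'_{j+1}/Q_j)|\le\sum_\pm|\log(s_{j+1}^\pm/s_j^\pm)|$. By monotonicity these bounds sum to $O(\log\Xi)$. So all the numbers $u_j^2+u_{j+1}^2$ agree up to a factor $\Xi^C$.

Take the solution with $u_0=0$ and $u_1=1$. Choose $m\in\{n-1,n\}$ with $|u_{m+1}|\ge\Xi^{-C}$. Let $\tilde u$ be the solution with $\tilde u_{m+1}=0$ and $\tilde u_m=1$. For $i\le j$,
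$$|\mathcal S_m^{-1}(i,j)|=\frac{|u_i\tilde u_j|}{a_m|u_{m+1}|}\le\Xi^{C}.$$
This proves the lemma. ∎

Put $d_k=q_k$ if $v$ is a trigonometric polynomial or monotone, and $d_k=q_k\log q_{k+1}$ otherwise.

**Lemma 5.3.** *Let $v$ be analytic. There is $C_2\ge1$ such that, for all large $k$, all $\theta$ and all intervals $\Lambda$ with $|\Lambda|\le qq'$,*
$$\nu_\Lambda\big((q')^{-C_2q}\big)\le C_2\,q\,d_k.$$

*Proof.* Put $f(\theta)=D_{[1,q-1]}$ and $f_2(\theta)=D_{[1-q,q-1]}$. Both are analytic and bounded by $e^{Cq}$ in a fixed strip.

*Step 1: $\max_{\mathbb T}|f|>1$ for large $q$.* Suppose instead that $|f|\le1$, so all determinants of length $q-1$ have modulus at most $1$. Put $z_j=V(j)-E$, $x=D_{[2,q-1]}$ and $y=D_{[3,q]}$. Row expansion and $\det A_q=1$ give
$$D_{[1,q]}\,x=D_{[1,q-1]}D_{[2,q]}-1,\qquad D_{[1,q]}=z_1D_{[2,q]}-y,$$
$$z_1x-z_{q+1}y=D_{[1,q-1]}-D_{[3,q+1]}.$$
If $|x|\ge1$, these give in turn $|D_{[1,q]}|\le2$, $|y|\le C$ and $|z_1x|\le C$. So in all cases $|x|\le C/|z_1|$, and by a shift $|y|\le C/|z_2|$. Hence $\|A_q\|\le C/|z_1z_2|$, and
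$$q\gamma\le C-2\int_{\mathbb T}\log|v-E|\,d\theta.$$
The integral is finite, because $v$ is analytic and $\gamma>0$ excludes $v\equiv E$. This is a contradiction for large $q$.

*Step 2: approximation.* We use Cartan's estimate ([L, Lecture 11], applied along a chain of discs). If a $1$-periodic analytic function is bounded by $e^m$ in a fixed strip, where $m\ge1$, and has modulus at least $1$ somewhere on $\mathbb T$, then its modulus is at least $\delta^{Cm}$ outside a subset of $\mathbb T$ of measure at most $\delta$, for every $\delta\le\frac12$.

Take $X=(q')^{C_0q}$ with $C_0$ large. Then
$$\operatorname{mes}\{|f|<3/X\}\le1/q',\qquad (2+\|v-E\|_\infty)^{2q}\le X/2.$$
Put $\Xi=X^3$. Truncating Fourier series gives real trigonometric polynomials $\tilde f,\tilde f_2$ of degree $O(d_k)$ that are uniformly within $X^{-3C_*-10}$ of $f,f_2$. If $v$ is a trigonometric polynomial, no truncation is needed. Define
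$$a(x)=\frac1{|\tilde f(x)|},\qquad b(x)=\frac{\tilde f_2(x)}{\tilde f(x-\hbar)\tilde f(x)},\qquad s^\pm(x)=a(x-\hbar)+a(x)\pm b(x).$$

*Step 3: partition.* Consider the indices $j$ for which the block $B_j=[jq+1,jq+q-1]$ lies in $\Lambda$. There are at most $q'$ of them. So the points $\theta_j$ move monotonically through an interval of length less than $1$, with step at least $1/(2q')$.

The set $\{|\tilde f|<2/X\}$ has $O(d_k)$ components and measure at most $1/q'$. It therefore contains $O(d_k)$ of the points $\theta_j$. Discard these indices.

Between zeros of $\tilde f(x-\hbar)\tilde f(x)$, each of $a,s^+,s^-$ equals one of at most four fixed quotients of trigonometric polynomials of degree $O(d_k)$. A non-constant quotient of this kind has $O(d_k)$ critical points and takes each value $O(d_k)$ times. So, after discarding $O(d_k)$ more indices, the rest split into $O(d_k)$ runs $\{j_0,\dots,j_0+n\}$, on each of which $a_i=a(\theta_{j_0+i})$ and $b_i=b(\theta_{j_0+i})$ satisfy the hypotheses of Lemma 5.2.

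*Step 4: Schur complement.* For one run, take $m$ from Lemma 5.2 and put $J=[j_0q+1,(j_0+m+1)q-1]$. Each block in $J$ has $|D_{B_j}|=|f(\theta_j)|\ge1/X$. Hence $\|(H_{B_j}-E)^{-1}\|\le X^2$.

The Schur complement of $H_J-E$ on $J\cap q\mathbb Z$ is a Jacobi matrix. Its diagonal entry at $jq$ is $f_2(\theta_j)/(f(\theta_{j-1})f(\theta_j))$. Its entry between $jq$ and $(j+1)q$ is $\pm1/f(\theta_j)$. It differs from $\mathcal S_m$ in norm by at most $CX^{-3C_*-6}\le\frac12\Xi^{-C_*}$. Block inversion now gives $\|(H_J-E)^{-1}\|<X^C$.

The intervals $J$ of different runs are disjoint and non-adjacent, and they cover all but $O(qd_k)$ sites of $\Lambda$. Interlacing gives $\nu_\Lambda(X^{-C})=O(qd_k)$. ∎

### 5.3. Summation over scales

For an integer $M\ge C_1$, put $\mathcal T_k=\mathcal T\cap[q_k,q_{k+1})$ and
$$\delta_k=\max_{t\in\mathcal T_k}\mathbb P(R_t>Mt),$$
with $\delta_k=0$ if $\mathcal T_k$ is empty. By Lemma 5.1, $\delta_k\le Ce^{-\sigma q_k}$.

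**Proposition 5.4.** *The area law holds at $E$ if $\sum_k\delta_k\,q_kd_k\log q_{k+1}<\infty$ for some $M\ge C_1$.*

*Proof.* We bound the terms with $t\in\mathcal T_k$ in Proposition 3.2, for large $k$. Put $t_*=4C_2q\log q'$, with $C_2=1$ in the monotone case. By Lemma 3.1(a), the terms with $t\le t_*$ contribute at most $2t_*\delta_k$.

Let $t>t_*$. By Lemmas 3.1(a) and 5.1, the event $R_t>Mq'$ contributes at most $Cte^{-\sigma q'}\le Cte^{-\sigma t}$, which is summable. It remains to treat the event $Mt<R_t\le Mq'$.

If $v$ is monotone, Lemma 3.1(b) bounds its contribution by $CMq'e^{-t/2}\le Ce^{-t/4}$, which is summable.

If $v$ is analytic, Lemmas 3.1(c) and 5.3 give $\|K_t\|_1\le Cqd_k$ on this event. The event has probability at most $\delta_k$, and $|\mathcal T_k|\le C\log q'$. So these terms contribute at most $C\delta_kqd_k\log q'$. ∎

**Proof of Theorem 3.** If $\beta_2(\alpha)=0$, then $\sum_ke^{-\sigma q_k}q_k^2\log^2q_{k+1}<\infty$. Apply Proposition 5.4. ∎

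## 6. The sharp thresholds

### 6.1. A lower bound near periodic operators

**Lemma 6.1.** *Let $H'$ have a periodic potential $V'$, with $[E-r,E+r]\subset\operatorname{spec}H'$. Let $0<\epsilon\le\frac12$, and suppose $|V(n)-V'(n)|\le\epsilon$ for $|n|\le1/\epsilon$. Then*
$$\|K\|_2^2\ge c\log(r^3/\epsilon)-C,$$
*with absolute constants. In particular, they do not depend on the period.*

*Proof.* Write $\chi=\chi_{>0}$. The commutator $\mathcal J=[H,\chi]$ is supported on the sites $\{0,1\}$, where it equals $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $\eta\in2^{\mathbb Z}$, let $\Pi_\eta^\pm$ be the spectral projection of $H$ on $E\pm(\eta,2\eta)$. Since $\Pi_\eta^-\mathcal J\Pi_\eta^+=[H-E,\Pi_\eta^-\chi\Pi_\eta^+]$,
$$\|K\|_2^2=\tfrac12\|[P,\chi]\|_2^2=\|P\chi(1-P)\|_2^2\ge\sum_\eta\frac{\|\Pi_\eta^-\mathcal J\Pi_\eta^+\|_2^2}{16\eta^2}.\tag{6.1}$$

Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$, and put $\phi_\pm(x)=\phi(\pm(x-E)/\eta)$. Let $\mu_\pm$ and $\mu'_\pm$ be the compressions of $\phi_\pm(H)$ and $\phi_\pm(H')$ to $\{0,1\}$. These are positive semidefinite $2\times2$ matrices, so
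$$\|\Pi_\eta^-\mathcal J\Pi_\eta^+\|_2^2\ge\operatorname{tr}(\mu_-\mathcal J\mu_+\mathcal J^*)\ge2\sqrt{\det\mu_-\det\mu_+}.$$

Inside a band of $H'$, let $\psi$ be a Floquet solution. The matrix spectral density on $\{0,1\}$ is
$$\varrho_{mn}=\frac{\operatorname{Re}(\bar\psi_m\psi_n)}{2\pi|\operatorname{Im}(\bar\psi_0\psi_1)|},\qquad\text{so}\qquad\det\varrho=\frac1{4\pi^2}.\tag{6.2}$$
Minkowski's determinant inequality gives $\sqrt{\det\mu'_\pm}\ge\frac1{2\pi}\int\phi_\pm\ge c\eta$ for $2\eta\le r$.

Let $W$ be multiplication by $\min(1,(2-2\epsilon|n|)_+)$. Then $\|HW-WH'\|\le5\epsilon$. Duhamel's formula and Fourier inversion give $\|\phi_\pm(H)W-W\phi_\pm(H')\|\le C\epsilon/\eta$. Since $W=1$ on $\{0,1\}$, we get $\|\mu_\pm-\mu'_\pm\|\le C\epsilon/\eta$. All four matrices have norm at most $1$, so
$$\det\mu_\pm\ge c^2\eta^2-C\epsilon/\eta.$$
Thus each dyadic $\eta\in[C\epsilon^{1/3},r/2]$ contributes at least an absolute positive constant to (6.1). ∎

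### 6.2. Reduction to the discriminant

Let $v$ be one of the two potentials of Theorem 4. Then $\gamma(E)>0$ for all $E$. For the almost Mathieu operator this is Herman's bound $\gamma\ge\log\lambda$ [H].

Let $H'_\theta$ have the $q$-periodic potential $V'(n)=v(\theta+np_k/q)$. Let $\tau_k(x,\theta)$ be the trace of its transfer matrix over one period at energy $x$. Then $\operatorname{spec}H'_\theta=\{x:|\tau_k(x,\theta)|\le2\}$, and $\tau_k$ is $1/q$-periodic in $\theta$. Put
$$m_k(y)=\operatorname{mes}\{\theta\in\mathbb T:|\tau_k(E,\theta)|\le y\}.$$

For the almost Mathieu operator, Chambers' formula (see [AMS]) reads
$$\tau_k(x,\theta)=\tau_k(x,0)+4\lambda^q\sin^2\pi q\theta.\tag{6.3}$$

For the Maryland model, $\tau_k(E,\cdot)$ is meromorphic, with at most simple poles located on $q^{-1}\mathbb Z$. Also $v\to\pm ig$ as $\operatorname{Im}\theta\to\pm\infty$. Liouville's theorem gives
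$$\tau_k(E,\theta)=\xi+\zeta\cot\pi q\theta,\qquad\text{where }\xi,\zeta\in\mathbb R\text{ and }\xi+i\zeta=2\cosh q(\gamma+i\varphi).$$
So $\tau_k(E,\cdot)$ has a Cauchy distribution, degenerate if $\zeta=0$. For large $k$ it follows that
$$m_k(y)\asymp y\,e^{-\gamma q}|\sin q\varphi|\qquad\text{for }1\le y\le e^{\gamma q/2}.\tag{6.4}$$

Call $k$ *Liouville* if $\log q_{k+1}>q_k^3$.

**Proposition 6.2.**

*(a) If $\sum_kq_k^2\,m_k(e^{\epsilon q_k})\log q_{k+1}<\infty$ for some $\epsilon>0$, the area law holds at $E$.*

*(b) If $m_k(1)\log q_{k+1}$ is unbounded along the Liouville indices, then $\mathbb ES_L\to\infty$.*

*Proof.* Let $k$ be large and Liouville. For the Maryland model put $\mathcal N=\{\theta:\operatorname{dist}(q\theta,\mathbb Z)<(\log q')^{-2}\}$. For the almost Mathieu operator put $\mathcal N=\emptyset$.

For $\theta\notin\mathcal N$ we have $|V'|\le Cq\log^2q'$. The Liouville condition gives $(Cq\log^2q')^q=(q')^{o(1)}$. Since $|\alpha-p_k/q|<1/(qq')$, the following estimates hold uniformly in $\theta\notin\mathcal N$:
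$$|V(n)-V'(n)|\le(q')^{-1/2}\quad\text{for }|n|\le(q')^{1/3},\tag{6.5}$$
$$|\partial_x\tau_k(x,\theta)|\le(q')^{o(1)}\quad\text{for }|x-E|\le1.\tag{6.6}$$
By (6.5) and telescoping, both $A_q(\theta)$ and $A_q(\theta+\hbar)$ are within $o(1)$ of the periodic transfer matrix. Since $A+A^{-1}=(\operatorname{tr}A)I$ on $SL_2(\mathbb R)$,
$$A_q(\theta+\hbar)+A_q(\theta)^{-1}=\tau_k(E,\theta)I+o(1).\tag{6.7}$$

(a) Let $\mathcal B=\mathcal N\cup\{\theta:|\tau_k(E,\theta)|\le e^{\epsilon q}\}$. This set consists of at most three arcs per period $1/q$. We claim that, for a sufficiently large fixed $M$,
$$\delta_k\le4\operatorname{mes}\mathcal B+Ce^{-\sigma q'}.\tag{6.8}$$

Let $t\in\mathcal T_k$. If $Mt\ge C_1q'$, apply Lemma 5.1 with index $k+1$. Otherwise put $n=\lfloor Mt/q\rfloor\ge M$. The points $\theta_0,\dots,\theta_{n-1}$ lie in an interval of length at most $C_1/q$. This interval meets at most $C_3$ components of $\mathcal B$, where $C_3$ does not depend on $M$.

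By Markov's inequality, outside a set of measure $2\operatorname{mes}\mathcal B$ at least half of these points avoid $\mathcal B$. Then some run $\theta_{j_0},\dots,\theta_{j_0+m-1}$ with $m\ge n/(2C_3+2)$ avoids $\mathcal B$. Put $\Phi_i=A_{iq}(\theta_{j_0})$. By (6.7),
$$\|\Phi_{i+1}\|\ge(e^{\epsilon q}-1)\|\Phi_i\|-\|\Phi_{i-1}\|\qquad(1\le i<m).$$
Since $\|\Phi_1\|\ge1=\|\Phi_0\|$, induction gives $\|\Phi_m\|\ge(e^{\epsilon q}-2)^{m-1}$. This is at least $2e^{3t}$ if $M$ is large. So $[1,Mt]$ contains a $t$-barrier, and (3.4) gives (6.8).

We now check the hypothesis of Proposition 5.4, with $d_k=q_k$. A non-Liouville index contributes at most $Cq^5e^{-\sigma q}$. By (6.8), a Liouville index contributes at most
$$4q^2m_k(e^{\epsilon q})\log q'+Cq^2/\log q'\le4q^2m_k(e^{\epsilon q})\log q'+C/q.$$
These bounds are summable, because $q_k$ grows at least exponentially.

(b) Let $\theta\notin\mathcal N$ and $|\tau_k(E,\theta)|\le1$. By (6.6), $[E-r,E+r]\subset\operatorname{spec}H'_\theta$ with $r=(q')^{-o(1)}$. By (6.5), Lemma 6.1 applies with $\epsilon=(q')^{-1/3}$ and gives $\|K\|_2^2\ge c\log q'$. Therefore
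$$\mathbb E\|K\|_2^2\ge c\big(m_k(1)-2(\log q')^{-2}\big)\log q'.$$
The right side is unbounded, so Lemma 2.1(c) applies. ∎

### 6.3. Proof of Theorem 4

*Maryland model.* If $\beta_2(\alpha,E)<\gamma$, then (6.4) verifies the hypothesis of Proposition 6.2(a) for small $\epsilon$. If $\beta_2(\alpha,E)>\gamma$, then by (6.4) $m_k(1)\log q_{k+1}\to\infty$ along a subsequence on which $\log q_{k+1}\ge e^{\gamma q_k}$. These indices are eventually Liouville, so Proposition 6.2(b) applies.

*Almost Mathieu operator.* By (6.3), $m_k(y)\le C(y\lambda^{-q})^{1/2}$ for every $E$. So Proposition 6.2(a) applies when $\beta_2(\alpha)<\frac12\log\lambda$.

Now let $\beta_2(\alpha)>\frac12\log\lambda$. Choose an infinite set $\mathcal K$ of Liouville indices along which $\lambda^{-q_k/2}\log q_{k+1}\to\infty$. Define the open sets
$$U_k=\{x\in\mathbb R:|\tau_k(x,0)|<\tfrac12\}.$$
If $E\in U_k$, then (6.3) gives $m_k(1)\ge c\lambda^{-q/2}$. By Proposition 6.2(b), $\mathbb ES_L\to\infty$ whenever $E\in U_k$ for infinitely many $k\in\mathcal K$. By Baire's theorem, it suffices to show that $U_k\cap\Sigma$ is $o(1)$-dense in $\Sigma$ as $k\to\infty$ in $\mathcal K$.

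By [AMS], the Hausdorff distance between $\Sigma$ and $\bigcup_\theta\operatorname{spec}H'_\theta$ is at most $C|\alpha-p_k/q|^{1/2}\le C(q')^{-1/2}$. Since $\operatorname{spec}H'_\theta$ is $1/q$-periodic in $\theta$, it lies within $C/q$ of $\operatorname{spec}H'_0$.

Each band of $H'_0$ contains a zero of $\tau_k(\cdot,0)$. It also has length at most $2\pi/q$, because it carries mass $1/q$ and the density of states is at least $1/(2\pi)$ by (6.2). So every point of $\Sigma$ is within $C/q$ of a zero $x_0$ of $\tau_k(\cdot,0)$.

Finally, $|\partial_x\tau_k|\le e^{Cq}$ on bounded sets, so $U_k$ contains the $e^{-Cq}$-neighbourhood of $x_0$. This neighbourhood meets $\Sigma$, because $\operatorname{dist}(x_0,\Sigma)\le C(q')^{-1/2}$ and $\log q'>q^3$. ∎
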